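\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}

\newenvironment{proof}
{\noindent {\em Proof.}} {\hfill $\Box$\medskip}

\numberwithin{thm}{section} \numberwithin{cor}{section}
\numberwithin{pro}{section} \numberwithin{lem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Quasilocal energy at spatial infinity\\ by integral estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Yau that the quasilocal energy of large coordinate spheres recovers the ADM energy-momentum. Two integral estimates for convex surfaces replace the perturbation theory of the Weyl embedding. The limit of the Brown--York mass is obtained along the way, and only two derivatives of the metric are required to decay.
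\end{abstract}

\section{Review of quasilocal energy and its limit}

In \cite{wy1} and \cite{wy2}, Wang and Yau assign an energy to a spacelike 2-surface, an isometric embedding of it into $\R^{3,1}$, and an observer. In \cite[Theorem 3.1]{wy3}, they show that on large coordinate spheres with Euclidean reference embeddings, this energy tends to the ADM energy measured by the observer. The purpose of this article is to give a simpler proof of that result, which is Theorem \ref{main} below.

We begin with the definition, in the case that is needed. Let $\Sigma$ be a spacelike 2-sphere in a spacetime $N$, with spacelike mean curvature vector $H$. Let $J$ be the future timelike normal with $\langle J,H\rangle=0$ and $\langle J,J\rangle=-|H|^2$. Suppose the Gauss curvature $K$ of $\Sigma$ is positive. By the solution of Weyl's problem \cite{ni}, there is a smooth isometric embedding $X:\Sigma\rightarrow\R^3\subset\R^{3,1}$ onto the boundary of a convex body, unique up to isometries of $\R^3$. Denote by $\nu_0$ its outward unit normal, by $A$ its second fundamental form, by $0<\kappa_1\leq\kappa_2$ its principal curvatures, and by $k_0=\kappa_1+\kappa_2$ its mean curvature.

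For $a\in\R^3$, put $a^0=\sqrt{1+|a|^2}$, $T_0=(a^0,a)$ and $\tau=-\langle X,T_0\rangle=-a\cdot X$. At each point of $\Sigma$, consider the function of $s>0$
\[F(s)=\sqrt{s^2(1+|\nabla\tau|^2)+(\Delta\tau)^2}-\Delta\tau\,\sinh^{-1}\Big(\frac{\Delta\tau}{s\sqrt{1+|\nabla\tau|^2}}\Big),\]
where $\nabla$ and $\Delta$ are taken in the induced metric. The reference connection term in \cite[(1.5)]{wy3} vanishes for an embedding into $\R^3$, and the quasilocal energy is
\begin{equation}\label{qle}
E(\Sigma,X,T_0)=\frac{1}{8\pi}\int_\Sigma\Big[F(k_0)-F(|H|)+\Big\langle\nabla^N_{\nabla\tau}\frac{J}{|H|},\frac{H}{|H|}\Big\rangle\Big]dv.
\end{equation}

The proof in \cite{wy3} linearizes (\ref{qle}) and then quotes two results of Fan, Shi and Tam \cite{fst}: the limit of the Brown--York mass, and pointwise asymptotics of the embedding. Both rest on Nirenberg's perturbation theorem for the embedding equation \cite[p.~353]{ni}, which \cite{fst} applies under decay of three derivatives of the metric. The refinement by Miao, Tam and Xie \cite{mtx1} takes the same input. Other treatments of the Brown--York limit are found in \cite{sww}, \cite{mtx2} and \cite{hmt}.

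None of these results is used here. We bound the nonlinear part of (\ref{qle}) by an $L^2$ norm, so that integral information on $k_0$ suffices. This information is read off from the Gauss curvature of the given convex surface, and no embedding has to be constructed. Apart from the Poincar\'e and Sobolev inequalities, the only analytic tool is the Calder\'on--Zygmund inequality for the Laplacian in the plane.

\section{General estimate for the quasilocal energy}

Suppose $\Sigma$ lies in a spacelike hypersurface $(M,g,p)$ with future unit normal $e_0$, where $p(Y,Z)=\langle\nabla^N_Ye_0,Z\rangle$. Let $\nu$ be the outward unit normal of $\Sigma$ in $M$, let $k$ be the corresponding mean curvature, and let $q=\tr_\Sigma p$. The embedding carries $a$ to the vector field
\[\xi=\nabla(a\cdot X)+(a\cdot\nu_0)\nu\]
along $\Sigma\subset M$. The next proposition does the work of \cite[Theorem 2.1]{wy3}; a related two-sided bound is \cite[Theorem 2.1]{mtx1}. The integration by parts in the proof is that of \cite[\S 3]{wy3}.

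\begin{pro}\label{linear}
Suppose $k>0$, $|H|\geq1$ and $k_0\geq1$, and put $\eta=|k_0-k|+|q|$. Then
\[\Big|8\pi E(\Sigma,X,T_0)-\int_\Sigma\big[a^0(k_0-k)+p(\xi,\nu)-(\tr p)\langle\xi,\nu\rangle\big]dv\Big|\leq3a^0\int_\Sigma\eta^2dv.\]
\end{pro}

\begin{proof}
Let $b=a\cdot\nu_0$, so that $\Delta\tau=k_0b$ and $1+|\nabla\tau|^2=(a^0)^2-b^2$. Differentiating $F$ gives
\[F'(s)=\sqrt{1+|\nabla\tau|^2+b^2k_0^2/s^2}.\]
Thus $F'(k_0)=a^0$, and $|F'(s)-a^0|\leq|b|\,|k_0/s-1|\leq a^0|k_0-s|$ for $s\geq1$. Since $|H|^2=k^2-q^2$, we have $0\leq k-|H|\leq\min(|q|,q^2)$. Hence $|k_0-|H||\leq\eta$ and
\begin{equation}\label{first}
|F(k_0)-F(|H|)-a^0(k_0-k)|\leq2a^0\eta^2.
\end{equation}

Next write $k=|H|\cosh\psi$ and $q=|H|\sinh\psi$. From $H=-k\nu+qe_0$ and $J=ke_0-q\nu$, the last integrand in (\ref{qle}) is $\nabla\tau\cdot\nabla\psi-p(\nabla\tau,\nu)$. After integration by parts it becomes
\begin{equation}\label{second}
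-bk_0\psi-p(\nabla\tau,\nu)=p(\xi,\nu)-(\tr p)\langle\xi,\nu\rangle+b(q-k_0\psi).
\end{equation}
As $q=|H|\sinh\psi=k\tanh\psi$, we see that $|\psi|\leq|q|$ and that $q$ lies between $|H|\psi$ and $k\psi$. Therefore $|b(q-k_0\psi)|\leq a^0\eta^2$, and the proposition follows from (\ref{first}) and (\ref{second}).
\end{proof}

\section{Integral estimates for the isometric embedding}

In this section $\Sigma$ is the unit sphere $S^2$ with a smooth metric $\sigma$ within $\epsilon$ of the round metric in $C^2$. In particular, $K=1+O(\epsilon)$. We take $\epsilon$ small. All constants are independent of $\sigma$, and $o(1)$ tends to zero with $\epsilon$, uniformly in $\sigma$.

Translate the embedding so that $\int_\Sigma X\,dv=0$. The origin is then interior to the convex body, and $u=X\cdot\nu_0>0$. Put
\[f=k_0-2\sqrt K=(\sqrt{\kappa_2}-\sqrt{\kappa_1})^2\geq0.\]

\subsection{Total mean curvature}

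Minkowski's formulas are
\begin{equation}\label{minkowski}
\int_\Sigma k_0u\,dv=2|\Sigma|\quad\text{and}\quad\int_\Sigma k_0\,dv=2\int_\Sigma Ku\,dv.
\end{equation}
They come from integrating $\dv X^\top=2-k_0u$ and $\dv(k_0X^\top-AX^\top)=k_0-2Ku$. In \cite{fst} they are applied after the embedding has been estimated. We combine them as in the classical integral proof of Liebmann's theorem, and the sign of $f$ makes such a prior estimate unnecessary.

\begin{lem}\label{total}
We have $\int_\Sigma f\,dv=O(\epsilon^2)$, $\sup|X-\nu_0|=o(1)$, and
\begin{equation}\label{total_k0}
\int_\Sigma k_0\,dv=|\Sigma|+4\pi+O(\epsilon^2).
\end{equation}
\end{lem}

\begin{proof}
Let $I=\int_\Sigma f\,dv$. By (\ref{minkowski}) and $|u-1|\leq|X-\nu_0|$,
\[I\leq\int_\Sigma f(1+u)\,dv=2\int_\Sigma(\sqrt K-1)(\sqrt Ku-1)\,dv\leq C\epsilon\Big(\epsilon+\int_\Sigma|X-\nu_0|\,dv\Big).\]
The map $X-\nu_0$ has mean zero, and its differential has eigenvalues $1-\kappa_i$. Moreover,
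\[|\kappa_i-\sqrt K|\leq\kappa_2-\kappa_1=\sqrt{f(f+4\sqrt K)}\leq f+3\sqrt f.\]
The $L^1$ Poincar\'e inequality on the sphere therefore gives
\[\int_\Sigma|X-\nu_0|\,dv\leq C(\epsilon+I+\sqrt I).\]
Thus $I\leq C\epsilon(\epsilon+I+\sqrt I)$, which forces $I=O(\epsilon^2)$. Since $k_0=f+1+K-(\sqrt K-1)^2$, the Gauss--Bonnet theorem gives (\ref{total_k0}).

We have also shown that the 1-Lipschitz function $|X|-1$ is $O(\epsilon)$ in $L^1$, so it is uniformly $o(1)$. By convexity $u\geq\min|X|$, and hence $|X-\nu_0|^2=|X|^2+1-2u=o(1)$.
\end{proof}

\subsection{Higher integrability}

We also need a crude bound on $k_0$, with no smallness. Bounds of this kind go back to Caffarelli \cite{ca}. We give a direct proof by slicing, which is a form of the classical partial Legendre transform (see for example \cite{liu}). The Calder\'on--Zygmund inequality \cite[Corollary 9.10]{gt} is used in the form
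\begin{equation}\label{cz}
\|\phi_{\theta\theta}\|_{L^6}\leq C_0\|\phi_{\theta\theta}+\phi_{tt}\|_{L^6}\quad\text{for all }\phi(\theta,t)\in C_c^\infty(\R^2).
\end{equation}

\begin{lem}\label{fourth}
We have $\int_\Sigma k_0^4\,dv\leq C$.
\end{lem}

\begin{proof}
Let $\delta>0$ be a small constant depending only on $C_0$, and take $\epsilon$ so small that $|X-\nu_0|\leq\delta$ and $|K-1|\leq\delta$. Fix a unit vector $e\in\R^3$, and let $n(\theta)$ run through the unit circle of $e^\perp$ at unit speed. For $|t|<3\delta$, the plane $X\cdot e=t$ cuts the surface transversally in a closed curve of positive curvature. Let $w(\theta,t)$ be its support function, and put $\varrho=w+w_{\theta\theta}>0$ and $W=\sqrt{1+w_t^2}$. On this band,
\[X=wn+w_\theta n'+te,\qquad X_\theta=\varrho n',\qquad\nu_0=(n-w_te)/W,\]
and so
\[dv=\varrho W\,d\theta\,dt,\qquad A=(\varrho\,d\theta^2-w_{tt}\,dt^2)/W.\]
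Taking the determinant of $A$, we obtain the equation
\[w_{tt}+KW^4(w_{\theta\theta}+w)=0.\]

As $|w_t|/W=|\nu_0\cdot e|\leq4\delta$, we can choose $\delta$ so that $|1-KW^4|\leq1/(2C_0)$. The functions $w$, $w_\theta$ and $w_t$ are uniformly bounded. Let $\phi=\chi w$, where $\chi\in C_c^\infty(\R\times(-3\delta,3\delta))$ is a fixed function equal to $1$ on $[0,2\pi]\times[-2\delta,2\delta]$. On the support of $\chi$,
\[\phi_{\theta\theta}+\phi_{tt}=(1-KW^4)\phi_{\theta\theta}+O(1),\]
and (\ref{cz}) gives $\|\phi_{\theta\theta}\|_{L^6}\leq C$. The normal curvature in the direction $z_e=n'$ is $A(z_e,z_e)=1/(\varrho W)$. Since $|\nu_0\cdot e|\leq\delta$ implies $|t|\leq2\delta$,
\[\int_{\{|\nu_0\cdot e|\leq\delta\}}A(z_e,z_e)^{-5}dv\leq\int_{-2\delta}^{2\delta}\int_0^{2\pi}(\varrho W)^6d\theta\,dt\leq C.\]

Now integrate over $e\in S^2$. At a given point of $\Sigma$, the vectors $e$ with $|\nu_0\cdot e|\leq\delta$ fill a belt of area $4\pi\delta$. As $e$ turns about $\nu_0$, so does $z_e$, which is parallel to $e\times\nu_0$. Hence
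\[\int_\Sigma\int_0^{2\pi}(\kappa_1\cos^2\varphi+\kappa_2\sin^2\varphi)^{-5}d\varphi\,dv\leq C.\]
For $0\leq\varphi\leq\sqrt{\kappa_1/\kappa_2}$ the expression in parentheses is at most $2\kappa_1$. The inner integral is thus at least $(2\kappa_1)^{-5}\sqrt{\kappa_1/\kappa_2}=2^{-5}K^{-9/2}\kappa_2^4$, and $k_0\leq2\kappa_2$ finishes the proof.
\end{proof}

\begin{cor}\label{close}
We have
\[\int_\Sigma(k_0-2)^2dv=O(\epsilon^{4/3})\quad\text{and}\quad\min_{Q\in O(3)}\|X-Q\|_{C^1(S^2)}=o(1).\]
\end{cor}

\begin{proof}
We know $k_0-2=f+O(\epsilon)$, and H\"older's inequality gives $\int f^2\leq(\int f)^{2/3}(\int f^4)^{1/3}=O(\epsilon^{4/3})$. Since $\nabla^2X=-A\nu_0$, the embeddings are bounded in $W^{2,4}(S^2)$ and so precompact in $C^1$. By Lemma \ref{total}, any limit as $\epsilon\rightarrow0$ maps the round $S^2$ to itself. It is a local isometry, and hence the restriction of an orthogonal map.
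\end{proof}

\section{Convergence to the ADM energy-momentum}

Let $(M,g,p)$ be a smooth spacelike hypersurface in $N$ with an asymptotically flat end. In coordinates $y$ on the end, with $r=|y|$, we assume
\begin{equation}\label{af}
|g_{ij}-\delta_{ij}|+r|\partial g_{ij}|+r^2|\partial^2g_{ij}|+r|p_{ij}|=O(r^{-1}).
\end{equation}
These are the conditions of \cite{wy3}, except that the decay of $\partial p$ is not needed. The ADM energy and momentum are the limits over the coordinate spheres $S_r$
\[\begin{split}
E&=\lim_{r\rightarrow\infty}\frac{1}{16\pi}\int_{S_r}(\partial_jg_{ij}-\partial_ig_{jj})\nu^idv,\\
P_i&=\lim_{r\rightarrow\infty}\frac{1}{8\pi}\int_{S_r}(p_{ij}-\delta_{ij}p_{ll})\nu^jdv,
\end{split}\]
whose existence is understood, as in \cite{wy3}.

Rotating the embedding has the effect of rotating $a$, so the embedding must be aligned with the coordinates. We call isometric embeddings $X_r:S_r\rightarrow\R^3$ {\em aligned} if $\sup_{S_r}|X_r-y|=o(r)$. This includes the normalization $|X_r-y|=O(1)$ used in \cite{wy3}.

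\begin{thm}\label{main}
Under (\ref{af}), the spheres $S_r$ with $r$ large have aligned isometric embeddings into $\R^3\subset\R^{3,1}$. For any such embeddings $X_r$ and any $T_0=(\sqrt{1+|a|^2},a)$,
\[\lim_{r\rightarrow\infty}E(S_r,X_r,T_0)=\sqrt{1+|a|^2}\,E+\sum_{i=1}^3a^iP_i.\]
\end{thm}

\begin{proof}
Put $\epsilon=1/r$, multiply all lengths by $\epsilon$, and use the coordinates $x=\epsilon y$. The quasilocal energy and the ADM integrals are multiplied by $\epsilon$. The sphere $S_r$ becomes $\Sigma=\{|x|=1\}$, and $X_r$ becomes $X=\epsilon X_r$. Near $\Sigma$ we have $g=\delta+h$, with $h=O(\epsilon)$ in $C^2$ and $p=O(\epsilon)$. Thus \S 3 applies, and Corollary \ref{close} shows that aligned embeddings exist.

For aligned embeddings, $X-x\rightarrow0$ uniformly. The translation made in \S 3 then tends to zero, and the map $Q$ of Corollary \ref{close} tends to the identity. Hence $X\rightarrow x$ in $C^1$ and $\nu_0\rightarrow x$, so that $\xi\rightarrow a^i\partial/\partial x^i$ uniformly. As $p=O(\epsilon)$,
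\begin{equation}\label{momentum}
\int_\Sigma\big[p(\xi,\nu)-(\tr p)\langle\xi,\nu\rangle\big]dv=8\pi\epsilon\sum_{i=1}^3a^iP_i+o(\epsilon).
\end{equation}

For the energy we use the standard linearization of $k$ (compare \cite[Lemma 2.2]{fst}). Take components of $h$ and of its Euclidean derivative in a Euclidean orthonormal frame $e_1,e_2,e_3=x$, and let $\alpha,\beta$ range over $1,2$. Up to $O(\epsilon^2)$, the function $\rho=|x|$ satisfies
\[|d\rho|_g^{-1}=1+\tfrac12h_{33},\qquad(\operatorname{Hess}_g\rho)_{\alpha\beta}=\delta_{\alpha\beta}-\tfrac12(h_{3\alpha,\beta}+h_{3\beta,\alpha}-h_{\alpha\beta,3}),\]
while $\sigma^{\alpha\beta}=\delta_{\alpha\beta}-h_{\alpha\beta}$ and $dv=(1+\frac12h_{\alpha\alpha})dv_0$, where $dv_0$ is the round area form. Therefore
\[k=|d\rho|_g^{-1}\sigma^{\alpha\beta}(\operatorname{Hess}_g\rho)_{\alpha\beta}=2+h_{33}-h_{\alpha\alpha}-h_{3\alpha,\alpha}+\tfrac12h_{\alpha\alpha,3}+O(\epsilon^2).\]
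The ADM integrand $(\partial_jg_{ij}-\partial_ig_{jj})x^i$ is $U=h_{3\alpha,\alpha}-h_{\alpha\alpha,3}$. The tangent field $V=h_{3\alpha}e_\alpha$ has round divergence $\dv_0V=h_{3\alpha,\alpha}+h_{\alpha\alpha}-2h_{33}$. It follows that
\[(k-1)\,dv=\big(1-\tfrac12U-\tfrac12\dv_0V+O(\epsilon^2)\big)dv_0.\]
Integrating and comparing with (\ref{total_k0}), we find
\begin{equation}\label{energy}
\int_\Sigma(k_0-k)\,dv=\frac12\int_{S^2}U\,dv_0+O(\epsilon^2)=8\pi\epsilon E+o(\epsilon).
\end{equation}

Finally, $k=2+O(\epsilon)$, $q=O(\epsilon)$ and $k_0\geq2\sqrt K$, so Proposition \ref{linear} applies. Its error term is $O(\epsilon^{4/3})$ by Corollary \ref{close}. With (\ref{momentum}) and (\ref{energy}), this gives
\[E(\Sigma,X,T_0)=\epsilon\Big(a^0E+\sum_{i=1}^3a^iP_i\Big)+o(\epsilon).\]
Dividing by $\epsilon$ proves the theorem.
\end{proof}

Equation (\ref{energy}) is the Brown--York limit of \cite{fst}, and of \S 3 it uses only Lemma \ref{total}. Since its error is quadratic in $\epsilon$, the same proof of that limit works for $C^2$ decay of any order greater than $1/2$.

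The error in Theorem \ref{main} is at most $a^0$ times a quantity that is independent of $a$ and tends to zero. If $E>|P|$, we may therefore minimize over observers and recover the result of \cite{mtx1},
\[\lim_{r\rightarrow\infty}\inf_{T_0}E(S_r,X_r,T_0)=\sqrt{E^2-|P|^2}.\]

\end{document}
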